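\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Sb}{\mathbb S}
\newcommand{\Lc}{\mathcal L}
\newcommand{\dd}{\mathbf d}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Stable Laws for Products of Positive Random Matrices:\\ Necessary and Sufficient Conditions, Local Limit Theorem and Exact Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G_n=A_n\cdots A_1$ be a product of i.i.d.\ nonnegative matrices, and let $Z$ be the stationary increment of the cocycle $\log|G_nx|$. We show that whenever $\E Z^2=\infty$, the Kolmogorov distance between $\log|G_nx|$ and a sum of $n$ independent copies of $Z$ tends to zero. No tail condition is needed. This gives a necessary and sufficient condition for convergence to a stable law, jointly with the direction of $G_nx$. We prove that a local limit theorem holds whenever this convergence does, for every index $\alpha\in(0,2]$, in both the arithmetic and the non-arithmetic case. We also find the exact rate without the Furstenberg--Kesten condition, under a hypothesis which is necessary when $\alpha<1$.
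\end{abstract}

\section{Introduction and main results}

Fix $d\ge2$. Let $A_1,A_2,\dots$ be i.i.d.\ $d\times d$ matrices with nonnegative entries and law $\mu$, and put $G_n=A_n\cdots A_1$, $G_0=I$. We write $|x|=\sum_i|x_i|$ and $\Sb=\{x\in\R_+^d:|x|=1\}$. For a nonnegative matrix $g$ with no zero column, let $\|g\|$ and $\iota(g)$ be its largest and smallest column sums. For $x\in\Sb$, set
\[
g\cdot x=\frac{gx}{|gx|},\qquad \sigma(g,x)=\log|gx|,\qquad \Delta(g)=\log\frac{\|g\|}{\iota(g)} .
\]
Thus $\Delta(g)$ is the oscillation of $\sigma(g,\cdot)$ on $\Sb$. Our object is the Markov chain
\[
(S_n^x,X_n^x)=(\sigma(G_n,x),\,G_n\cdot x).
\]

The limit theory of such products goes back to Furstenberg and Kesten \cite{FK}. Hennion \cite{H} proved the central limit theorem when $\log\|A_1\|$ and $\log\iota(A_1)$ are square integrable; see Cuny, Dedecker and Merlev\`ede \cite{CDM} for refinements. Hennion and Herv\'e \cite{HH} obtained stable limits under tail conditions on these two variables. Under the same conditions, Mei and Liu \cite{ML} proved joint convergence with the direction and, for $\alpha\ne2$ and non-arithmetic $\mu$, a local limit theorem. Under the Furstenberg--Kesten condition, they also extended to matrices the exact rates of de Haan and Peng \cite{dHP}. For invertible matrices, P\'eneau \cite{Pen} recently obtained $\alpha$-stable limits for $\log\|G_n\|$ with only a moment of order greater than $\alpha/2$ on $\log(\|A_1\|\|A_1^{-1}\|)$.

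All these conditions are sufficient ones. Here we determine exactly when a limit law exists, and we strengthen both theorems of \cite{ML}. The closest result of this type is Gou\"ezel's characterization \cite{Gou} of weak convergence for Gibbs--Markov maps, a converse to the theorems of Aaronson and Denker \cite{AD}. It requires a weak regularity assumption on the observable, for which we need no counterpart.

\subsection{Convergence to stable laws and a local limit theorem}

We write $g>0$ when all entries of $g$ are positive. The following is the only standing assumption.

\begin{condition}\label{C1}
Almost surely $A_1$ has no zero column, and $\Pb[G_N>0]>0$ for some $N\ge1$.
\end{condition}

The papers \cite{H,HH,ML} assume in addition that $A_1$ has no zero row, in which case $A_1$ is called \emph{allowable}. Under Condition~\ref{C1}, the operator $Pf(x)=\E f(A_1\cdot x)$ has a unique invariant probability measure $\nu$ (Lemma~\ref{L-contr}). Let $X_0$ have law $\nu$ and be independent of $(A_k)$. Put
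\[
X_k=G_k\cdot X_0,\qquad Z_k=\sigma(A_k,X_{k-1}),\qquad S_n=Z_1+\dots+Z_n,\qquad Z=Z_1 .
\]
Let $T_n$ be a sum of $n$ \emph{independent} copies of $Z$. Our first result involves neither a normalization nor regular variation.

\begin{theorem}[Comparison with i.i.d.\ sums]\label{T-comp}
Assume Condition~\ref{C1} and $\E Z^2=\infty$. Then, for every continuous $f:\Sb\to\mathbb C$,
\[
\lim_{n\to\infty}\ \sup_{x\in\Sb,\ s\in\R}\Big|\E\big[f(X_n^x)\one_{\{S_n^x\le s\}}\big]-\nu(f)\,\Pb[T_n\le s]\Big|=0 .
\]
\end{theorem}

Every distributional limit theorem for $T_n$ therefore passes to $S_n^x$. This includes limits along subsequences and nonlinear normalizations for slowly varying tails.

We call $(a_n,b_n,H)$ a \emph{norming} if $a_n\to+\infty$, $H$ is a non-degenerate distribution function, and $(S_n^x-b_n)/a_n\to H$ in law for some $x\in\Sb$.

\begin{theorem}[Convergence to stable laws]\label{T-iff}
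Assume Condition~\ref{C1}. A norming exists if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $\E Z^2=\infty$, and $Z$ is in the domain of attraction of a stable law of index $\alpha\in(0,2]$.
\item[(b)] $\E Z^2<\infty$, and $Z$ is not a.s.\ of the form $\gamma+\psi(X_0)-\psi(X_1)$ with $\gamma\in\R$ and $\psi$ measurable.
\end{enumerate}
In case (a), the normings are exactly those of $T_n$. In case (b), one can take $a_n=\sqrt n$, $b_n=n\E Z$ and $H$ centered Gaussian, and we put $\alpha=2$. For every norming and every $x\in\Sb$,
\[
\big((S_n^x-b_n)/a_n,\ X_n^x\big)\to H\otimes\nu\quad\text{in law.}
\]
\end{theorem}

We say that $\mu$ is \emph{arithmetic} if there are $h>0$, $a\in\R$ and a measurable $\vartheta:\Sb\to\R$ such that
\begin{equation}\label{arith}
Z+\vartheta(X_1)-\vartheta(X_0)\in a+h\Zb\quad\text{a.s.}
\end{equation}
(The definition in \cite{ML} uses a single phase for the whole semigroup generated by $\mu$. It should be read with the phase multiplied by $n$ for a product of $n$ factors, as scalar walks with steps in $\sqrt2+\Zb$ show.) The next theorem is the analogue of the local theorems of Gnedenko and Stone \cite{St}.

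\begin{theorem}[Local limit theorem]\label{T-llt}
Assume Condition~\ref{C1}. Let $(a_n,b_n,H)$ be any norming and $p=H'$. Let $f:\Sb\to\R$ be continuous and $k:\R\to\R$ directly Riemann integrable.
\begin{enumerate}
\item If $\mu$ is not arithmetic, then
\begin{equation}\label{llt}
\lim_{n\to\infty}\ \sup_{x\in\Sb,\ y\in\R}\Big|a_n\E\big[f(X_n^x)k(S_n^x-y)\big]-p\Big(\frac{y-b_n}{a_n}\Big)\,\nu(f)\int_\R k(z)\,dz\Big|=0 .
\end{equation}
\item If $\mu$ is arithmetic, there is a largest $h$ for which \eqref{arith} is possible. For this $h$ one can choose $a$, $\vartheta$ and probability measures $\pi_x$ on $\R/h\Zb$, with $\pi_x=\delta_{\vartheta(x)}$ for $\nu$-a.e.\ $x$, such that \eqref{llt} holds for continuous $k$ when $\nu(f)\int k$ is replaced by
\begin{equation}\label{latt}
h\iint f(z)\sum_{j\in\Zb}k\big(na+\xi-\vartheta(z)+jh-y\big)\,\pi_x(d\xi)\,\nu(dz).
\end{equation}
\end{enumerate}
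\end{theorem}

The condition on $Z$ can often be checked directly on $\mu$. Put $Y=\log\|A_1\|$.

\begin{proposition}\label{P-crit}
Assume Condition~\ref{C1} and that $A_1$ is a.s.\ allowable.
\begin{enumerate}
\item As $t\to\infty$, $\Pb[|Y-Z|>t]=o(\Pb[\Delta(A_1)>t])$.
\item If $\E\Delta(A_1)^a+\E\Delta(A_1^T)^b<\infty$ with $a,b\ge0$, then $\E|Y-Z|^{a+b}<\infty$.
\end{enumerate}
\end{proposition}

The hypotheses of \cite[Theorem 1.1]{ML}, which come from \cite{HH}, are allowability, Condition~\ref{C1} and
\begin{equation}\label{HHcond}
\Pb[\pm Y>t]=(c_\pm+o(1))\,t^{-\alpha}L(t),\qquad \Pb[\log\iota(A_1)\le -t]=O(t^{-\alpha}L(t)).
\end{equation}
Here $c_++c_->0$, and $L$ is slowly varying and tends to infinity if $\alpha=2$. They give $\Pb[\Delta(A_1)>t]=O(t^{-\alpha}L(t))$. By Part~1, $Z$ then has the same tails as $Y$, so we are in case (a). By Part~2, the condition on $\iota$ in \eqref{HHcond} can be replaced by moments of any orders $a,b$ with $a+b>\alpha$. This gain of moments is the counterpart of the one found in \cite{Pen}.

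\begin{remark}
The law of $\|A_1\|$ alone does not determine the limit. Let $d=2$, and let $\xi\ge0$ satisfy $\Pb[\xi>t]\sim t^{-a}$. Let $A_1$ be $\mathrm{diag}(1,e^{-\xi})$, $\mathrm{diag}(e^{-\xi},1)$ or the matrix with all entries $1/2$, each with probability $1/3$. Then $\|A_1\|=1$. The logarithm $\Theta$ of the ratio of the coordinates of $X_0$ is a sum of a geometric number, with mean $2$, of independent symmetric variables $\pm\xi$. Hence $\Pb[\pm\Theta>t]\sim t^{-a}$. For the two diagonal matrices, $-Z=\min(\xi,\Theta^{\mp})+O(1)$, so $\Pb[Z<-t]\sim\frac23t^{-2a}$. For $a<1$, the limit is stable of index $2a$.
\end{remark}

\subsection{Exact rate of convergence}

We now place ourselves in case (a) and fix a norming, of index $\alpha\in(0,2]$. We measure the departure from the scalar walk by
\[
\mathcal E_n(f,x,s)=\E\big[f(X_n^x)\one_{\{S_n^x\le b_n+a_ns\}}\big]-\nu(f)\,\Pb[T_n\le b_n+a_ns].
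\]
The Furstenberg--Kesten condition of \cite{ML} requires the ratios of the entries of $A_1$ to be bounded, and so makes $\Delta(A_1)$ bounded. We replace it by the following.

\begin{condition}\label{C2}
If $\alpha<1$, then $\Pb[\Delta(A_1)>t]=o(\Pb[|Z|>t])$ as $t\to\infty$. If $\alpha\ge1$, then $\E\Delta(A_1)<\infty$.
\end{condition}

Let $Vf=\sum_{k\ge0}(P^kf-\nu(f))$. Put $w=0$ if $\alpha<1$. If $\alpha\ge1$, put $w=V\bar\sigma$, where $\bar\sigma(x)=\E[\sigma(A_1,x)-Y]$. Define
\begin{gather*}
\zeta(t)=\E\min(1,|tZ|),\qquad \zeta_n=\zeta(1/a_n),\qquad \varepsilon_n=\zeta_n\,(1+n/a_n),\\
\Gamma_n(f,s)=\E\Big[Vf(X_1)\,H\Big(s-\frac Z{a_n}\Big)\Big]-\nu(f)\,\frac n{a_n}\,\E\Big[w(X_1)\,H'\Big(s-\frac Z{a_n}\Big)\Big].
\end{gather*}
Since $\nu(Vf)=\nu(w)=0$, we have $\Gamma_n=O(\varepsilon_n)$. The order of $\varepsilon_n$ is $1/n$ if $\alpha<1$, $n^{-1+o(1)}$ if $\alpha=1$, and $n/a_n^2$ if $\alpha>1$.

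\begin{theorem}[Exact rate]\label{T-rate}
Assume Condition~\ref{C1} and case (a). Let $f:\Sb\to\mathbb C$ be Lipschitz.
\begin{enumerate}
\item Under Condition~\ref{C2},
\begin{equation}\label{rate}
\sup_{x\in\Sb,\ s\in\R}\big|\mathcal E_n(f,x,s)-\Gamma_n(f,s)\big|=o(\varepsilon_n).
\end{equation}
\item Conversely, if $\alpha<1$ and \eqref{rate} holds for $f=\one$, then Condition~\ref{C2} holds.
\item If, instead of Condition~\ref{C2}, $\Pb[\Delta(A_1)>t]=O(t^{-\beta})$ for some $\beta\in(0,1)$, then
\[
\sup_{x,s}|\mathcal E_n(f,x,s)|=O\big(\zeta_n(1+na_n^{-\beta})\big).
\]
\end{enumerate}
\end{theorem}

No second order regular variation is assumed. We do not know whether Condition~\ref{C2} can be weakened when $\alpha\ge1$. In the next statement, $\widehat H$ is the characteristic function of $H$ and $\Lambda$ is its L\'evy measure.

\begin{corollary}\label{Cor}
Under the assumptions of Part~1 of Theorem~\ref{T-rate}, the following hold uniformly in $x$ and $s$.
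\begin{enumerate}
\item If $\alpha>1$, then $(a_n^2/n)\,\mathcal E_n(f,x,s)\to\nu(f)\,\E[Zw(X_1)]\,H''(s)$.
\item Let $\alpha<1$. Suppose that, for each half-line charged by $\Lambda$, the law of $X_1$ given $\pm Z>t$ converges weakly to some $\nu_\pm$ as $t\to\infty$. Then
\[
n\,\mathcal E_n(f,x,s)\to\sum_\pm\nu_\pm(Vf)\int_{\pm z>0}\big(H(s-z)-H(s)\big)\Lambda(dz).
\]
\item Let $\alpha<1$. Suppose that $\Pb[\pm Z>z]=c_\pm z^{-\alpha}+r_\pm(z)$ with $c_++c_->0$ and
\[
r_\pm(z)=(\kappa_\pm+o(1))\,z^{-\alpha}A(z)\qquad(z\to\infty),
\]
where $A$ has constant sign and $|A|$ is regularly varying of index $\rho\in(\alpha-2,\alpha-1)$. Take $a_n=n^{1/\alpha}$ and $b_n=n\int_0^\infty(r_+-r_-)\,dz$. Then
\[
\E\big[f(X_n^x)\one_{\{S_n^x\le b_n+a_ns\}}\big]=\nu(f)\Big(H+A(a_n)M_1+\frac{M_2}n\Big)(s)+\Gamma_n(f,s)+o\Big(|A(a_n)|+\frac1n\Big).
\]
Here $M_1$ and $M_2$ vanish at infinity and have Fourier--Stieltjes transforms $J\widehat H$ and $-\frac12(\log\widehat H)^2\widehat H$, with
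\[
J(t)=it\int_0^\infty\big[\kappa_+(e^{itz}-1)-\kappa_-(e^{-itz}-1)\big]z^{\rho-\alpha}\,dz .
\]
\end{enumerate}
\end{corollary}

\begin{remark}
Theorem 1.2 of \cite{ML} assumes the Furstenberg--Kesten condition and second order regular variation, with auxiliary function $A$ of index $\rho\in(\alpha-2,\alpha-1)\cap(-\infty,0]$, $\rho\ne-\alpha$.

For $\rho>-\alpha$, it amounts to the scalar expansion of \cite{dHP} together with $\mathcal E_n=o(A(a_n))$. Theorem~\ref{T-rate} gives this estimate already for allowable matrices satisfying \eqref{HHcond}: use Part~1 if $\alpha>1$, and Part~3 with $\beta$ close to $\alpha$ if $\alpha\le1$.

For $\rho<-\alpha$, it is also assumed in \cite{ML} that $A_1/\|A_1\|$ has the same limit law in both tails of $Y$. This gives $\nu_+=\nu_-$ in Part~2 of the corollary, and the limit there is the term $\delta(f)N(s)$ of \cite{ML}.

Part~3 of the corollary includes the case $\rho=-\alpha$, which is excluded in \cite{ML}. Its tail assumption follows from the second order condition by \cite[Theorem B.2.2]{dHF}.
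\end{remark}

\section{Comparison with i.i.d.\ sums and the proofs of Theorems \ref{T-comp} and \ref{T-iff}}

Condition~\ref{C1} is assumed from now on. The letters $C,c$ denote positive constants which may change from line to line.

The Hilbert distance on $\Sb$ is $d_H(x,y)=\inf\{\log(ab):x\le ay,\ y\le bx\}\in[0,\infty]$. Since $|x|=|y|$, we have $e^{-d_H(x,y)}y\le x\le e^{d_H(x,y)}y$. For any $g$ with no zero column,
\begin{equation}\label{lip}
d_H(g\cdot x,g\cdot y)\le d_H(x,y),\qquad |\sigma(g,x)-\sigma(g,y)|\le\min\big(d_H(x,y),\Delta(g)\big).
\end{equation}
Put $\dd=\min(1,d_H)$, so that $|x-y|\le2\dd(x,y)$. The space $(\Sb,\dd)$ is separable, because $\Sb$ is a finite union of open faces, on each of which $\dd$ induces the usual topology.

Let $c(g)\le1$ be the Lipschitz constant of $x\mapsto g\cdot x$ for $\dd$. It is submultiplicative, and
\begin{equation}\label{small}
c(g)<1\quad\Longrightarrow\quad d_H(g\cdot x,g\cdot y)\le c(g)\quad\text{for all }x,y\in\Sb .
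\end{equation}
Let $\Lc$ be the Banach algebra of $\dd$-Lipschitz functions, with norm $\|f\|_\Lc=\|f\|_\infty+[f]$, where $[f]$ is the Lipschitz constant. It contains the Euclidean Lipschitz functions.

We call a block of $N$ consecutive matrices \emph{good} if all entries of its product lie in $[e^{-R},e^R]$. We fix $R$ so that a block is good with probability $p_0>0$. The first lemma is known for allowable matrices \cite{H,HH}.

\begin{lemma}\label{L-contr}
There is $\theta\in(0,1)$ such that $\E c(G_n)\le C\theta^n$. The operator $P$ has a unique invariant probability measure $\nu$, and $\|P^nf-\nu(f)\|_\Lc\le C\theta^n[f]$ for $f\in\Lc$. Moreover, $W=\sup_{n,x,y}|S_n^x-S_n^y|$ is a.s.\ finite.
\end{lemma}

\begin{proof}
By Birkhoff's theorem \cite{Bir}, if $g\cdot\Sb$ has $d_H$-diameter $D$, then $g$ contracts $d_H$ by the factor $\tanh(D/4)$. For the product of a good block, $D\le4R$. Hence a product of $k$ good blocks has $D\le1/2$ if $k$ is large, and then $c(g)\le1/2$. So $\E c(G_{kN})<1$, and submultiplicativity gives the first claim.

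It follows that $[P^nf]\le C\theta^n[f]$. An invariant measure exists because $P$ preserves the continuous functions on the compact set $\Sb$. The second claim follows.

Finally, there is a.s.\ a first time $m$ with $c(G_m)<1$. By \eqref{lip} and \eqref{small}, $W\le1+\sum_{k\le m}\Delta(A_k)$.
\end{proof}

The second lemma is the key estimate. For $r\in(0,\infty]$, set
\[
q_r(z)=\min(r,|z|),\quad U(r)=\E q_r(Z)^2,\quad Z_i^x=\sigma(A_i,X_{i-1}^x),\quad \beta_i(x)=\E q_r(Z_i^x-Z_i).
\]
Coupling coefficients of this kind are estimated in \cite{CDM}, uniformly in $x$, under moment assumptions on $\Delta(A_1)$. Working in $L^2(\nu)$ allows us to drop these assumptions.

\begin{lemma}\label{L-key}
There is $C$ such that, for all $r\in(0,\infty]$ with $U(r)<\infty$ and all $M\ge0$,
\[
\sum_{i\ge1}\|\beta_i\|_{L^2(\nu)}\le C\Big(1+M+\Pb[\Delta(A_1)>M]^{1/2}\,U(r)^{1/2}\Big).
\]
\end{lemma}

\begin{proof}
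Let $B_i=\{c(G_{i-1})=1,\ \Delta(A_i)>M\}$. By independence and Lemma~\ref{L-contr},
\[
\Pb[B_i]\le C\theta^i\,\Pb[\Delta(A_1)>M].
\]
Outside $B_i$, \eqref{lip} and \eqref{small} give $|Z_i^x-Z_i|\le(1+M)\,c(G_{i-1})$. On $B_i$ we use $q_r(Z_i^x-Z_i)\le q_r(Z_i^x)+q_r(Z_i)$ and the Cauchy--Schwarz inequality. Thus
\[
\beta_i(x)\le C(1+M)\theta^i+\Pb[B_i]^{1/2}\Big(\big(\E q_r(Z_i^x)^2\big)^{1/2}+U(r)^{1/2}\Big).
\]
By stationarity, $\int\E q_r(Z_i^x)^2\,\nu(dx)=U(r)$. Take $L^2(\nu)$ norms and sum over $i$.
\end{proof}

The third lemma uses Lindeberg's method with a second telescoping sum, a device familiar from mixing sequences \cite{Rio}.

\begin{lemma}\label{L-lind}
Let $0<r<\infty$, and let $g\in C^2(\R)$ satisfy $\|g^{(k)}\|_\infty\le r^{-k}$ for $k=0,1,2$. Then, for all $M\ge0$,
\[
|\E g(S_n)-\E g(T_n)|\le C\,\frac{n\,U(r)^{1/2}}{r^2}\Big(1+M+\Pb[\Delta(A_1)>M]^{1/2}\,U(r)^{1/2}\Big).
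\]
\end{lemma}

\begin{proof}
The functions $g_j(s)=\E g(s+T_j)$ satisfy the same bounds as $g$. Hence
\begin{equation}\label{second}
|g_j(s+z+z')-g_j(s+z)-g_j(s+z')+g_j(s)|\le4r^{-2}q_r(z)q_r(z').
\end{equation}
Write
\begin{equation}\label{tele}
\E g(S_n)-\E g(T_n)=\sum_{k=0}^{n-1}\big(\E g_{n-k-1}(S_{k+1})-\E g_{n-k}(S_k)\big).
\end{equation}
Fix $k$, let $j=n-k-1$, and define
\[
\Psi_i(x,s)=\E g_j(s+Z_i^x)-\E g_j(s+Z_i).
\]
The $k$-th term of \eqref{tele} equals $\E\Psi_1(X_k,S_k)$. We have $\int\Psi_i(x,s)\,\nu(dx)=0$ and $\E\Psi_i(A_1\cdot x,s)=\Psi_{i+1}(x,s)$. The second identity gives $\E\Psi_i(X_l,S_{l-1})=\E\Psi_{i+1}(X_{l-1},S_{l-1})$, and the first gives $\E\Psi_{k+1}(X_0,0)=0$. Therefore
\[
\E\Psi_1(X_k,S_k)=\sum_{i=1}^k\E\big[\Psi_i(X_{k-i+1},S_{k-i+1})-\Psi_i(X_{k-i+1},S_{k-i})\big].
\]
By \eqref{second}, $|\Psi_i(x,s+z)-\Psi_i(x,s)|\le4r^{-2}q_r(z)\beta_i(x)$. So the $i$-th summand has modulus at most
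\[
4r^{-2}\,\E[q_r(Z_1)\beta_i(X_1)]\le4r^{-2}U(r)^{1/2}\|\beta_i\|_{L^2(\nu)}.
\]
Lemma~\ref{L-key} concludes the proof.
\end{proof}

The fourth lemma takes care of the starting point and the direction. For a real random variable $\xi$, let $Q(\xi;r)=\sup_s\Pb[s\le\xi\le s+r]$.

\begin{lemma}\label{L-dir}
Suppose that $Q(S_n;r)\to0$ for every fixed $r$. Then, for continuous $f$,
\[
\sup_{x,s}\big|\E[f(X_n^x)\one_{\{S_n^x\le s\}}]-\nu(f)\Pb[S_n\le s]\big|\to0 .
\]
\end{lemma}

\begin{proof}
By density we may take $f\in\Lc$. Fix $m\ge1$ and $x_0\in\Sb$. Both $|S_n^x-S_{n-m}|$ and $|S_n-S_{n-m}|$ are at most $W+\sum_{n-m<k\le n}|Z_k|$, which is tight in $n$. By the assumption, each of the events $\{S_n^x\le s\}$ and $\{S_n\le s\}$ therefore differs from $\{S_{n-m}\le s\}$ by an event whose probability tends to $0$, uniformly in $x$ and $s$.

The matrix $G'=A_n\cdots A_{n-m+1}$ is independent of $S_{n-m}$, and $|f(X_n^x)-f(G'\cdot x_0)|\le[f]\,c(G')$. Hence, uniformly in $x$ and $s$,
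\[
\E[f(X_n^x)\one_{\{S_n^x\le s\}}]=P^mf(x_0)\,\Pb[S_n\le s]+O(\theta^m)+o(1).
\]
Let $n\to\infty$ and then $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-comp}]
Multiplying $A_1$ by a constant shifts $S_n^x$ and $T_n$ equally, so we may assume that $0$ is a median of $Z$. Fix $L>0$. The function $U(r)/r^2$ is positive, continuous and tends to $0$ at infinity. For large $n$ we can thus choose $r_n\to\infty$ with
\[
nU(r_n)/r_n^2=L .
\]
Since $\E Z^2=\infty$, we have $U(r_n)\to\infty$. For $r=r_n$, the bound in Lemma~\ref{L-lind} is
\[
CL\Big((1+M)U(r_n)^{-1/2}+\Pb[\Delta(A_1)>M]^{1/2}\Big).
\]
Letting $n\to\infty$ and then $M\to\infty$, we see that $\E g(S_n)-\E g(T_n)\to0$ uniformly over the functions $g$ of that lemma. Each step function $\one_{(-\infty,s]}$ can be smoothed over an interval of length $r_n$, on either side of $s$, into a fixed multiple of such a function. Hence
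\[
\sup_s|\Pb[S_n\le s]-\Pb[T_n\le s]|\le Q(T_n;r_n)+o(1).
\]

Esseen's form of the Kolmogorov--Rogozin inequality \cite[Chapter III]{Pet} states that
\[
Q(T_n;r)\le C\big(n\,\E\min(1,(Z-Z')^2/r^2)\big)^{-1/2},
\]
where $Z'$ is an independent copy of $Z$ and $C$ is absolute. As $0$ is a median, $\Pb[|Z-Z'|\ge z]\ge\frac12\Pb[|Z|\ge z]$. So $Q(T_n;r_n)\le CL^{-1/2}$.

Since $L$ is arbitrary, the Kolmogorov distance between $S_n$ and $T_n$ tends to $0$, and $Q(T_n;r)\to0$ for fixed $r$. Then also $Q(S_n;r)\to0$, and Lemma~\ref{L-dir} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-iff}]
If $\E Z^2=\infty$, all assertions follow from Theorem~\ref{T-comp} and the classical theory of i.i.d.\ sums.

Let $\E Z^2<\infty$ and $\gamma=\E Z$. We use Gordin's martingale approximation, as in \cite{H,CDM}. By Lemma~\ref{L-key} with $r=\infty$, the series $\psi(x)=\sum_{i\ge1}(\E Z_i^x-\gamma)$ converges in $L^2(\nu)$. It satisfies $\psi(x)-P\psi(x)=\E Z_1^x-\gamma$. So the variables
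\[
D_k=Z_k-\gamma+\psi(X_k)-\psi(X_{k-1})
\]
are stationary square integrable martingale differences. They are ergodic because $\nu$ is unique. In case (b), $\E D_1^2>0$, and the martingale central limit theorem shows that $(S_n-n\gamma)/\sqrt n$ converges to the Gaussian law of variance $\E D_1^2$. Lemma~\ref{L-dir} gives the joint convergence. Any other norming is equivalent to this one by convergence of types.

If (b) fails, then $S_n-n\gamma'$ is tight for some constant $\gamma'$. So is $S_n^x-n\gamma'$, because $W<\infty$, and there is no norming.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P-crit}]
Let $\omega(x)=-\log\min_ix_i$. Since $|gx|\ge e^{-\omega(x)}\|g\|$,
\begin{equation}\label{YZ}
0\le Y-Z\le\min\big(\Delta(A_1),\omega(X_0)\big),
\end{equation}
and the two variables on the right are independent. It is enough to show that $\omega(X_0)<\infty$ a.s., and that $\E\omega(X_0)^b<\infty$ in Part~2.

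For allowable $g$ we have $\omega(g\cdot x)\le\omega(x)+\Delta(g^T)+\log d$. For the product $g$ of a good block we have $\omega(g\cdot x)\le2R+\log d$. Follow the stationary chain backwards, block by block, up to the most recent good block. We find that $\omega(X_0)$ is stochastically dominated by
\[
2R+\log d+\xi_1+\dots+\xi_I .
\]
Here $\xi_k$ is the sum of $\Delta(A_i^T)+\log d$ over the $k$-th block, and $I+1$ is the index of the first good block. This variable is finite. In Part~2, $\E(\xi_1+\dots+\xi_I)^b\le\sum_{j\ge1}j^{b+1}(1-p_0)^{j-1}\E\xi_1^b<\infty$.
\end{proof}

\section{The transfer operator $P_t$ and the proof of Theorem~\ref{T-llt}}

We now use the spectral method, as in \cite{AD,HH,ML}. Put
\[
P_tf(x)=\E\big[e^{it\sigma(A_1,x)}f(A_1\cdot x)\big],\qquad \phi(t)=\E e^{itZ},\qquad \eta(t)=|t|+\E\min(1,|t|\Delta(A_1)).
\]
Then $P_t^nf(x)=\E[e^{itS_n^x}f(X_n^x)]$.

\begin{lemma}\label{L-DF}
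The map $t\mapsto P_t$ is continuous in the operator norm of $\Lc$, and $\|P_t-P\|_\Lc\le C(\zeta(t)+\eta(t))$. For each $t$ there is $C_t$ such that
\begin{equation}\label{DF}
\|P_t^{2n}f\|_\Lc\le C_t\big(\nu(|f|)+\theta^n\|f\|_\Lc\big),\qquad f\in\Lc,\ n\ge1 .
\end{equation}
In particular, $P_t$ is power-bounded.
\end{lemma}

\begin{proof}
Let $\psi$ be real with $|\psi(x)-\psi(y)|\le d_H(x,y)$. Treating the cases $d_H(x,y)<1$ and $d_H(x,y)\ge1$ separately, we get
\begin{equation}\label{mult}
\|e^{it\psi}-1\|_\Lc\le|t|+3\min(2,|t|\,\|\psi\|_\infty).
\end{equation}
Take $\psi=\sigma(A_1,\cdot)$, for which $\|\psi\|_\infty\le|Z|+\Delta(A_1)$. Composition with $x\mapsto g\cdot x$ does not increase the norm of $\Lc$. Hence $\|P_t-P_s\|_\Lc\le\E\big[\|e^{is\psi}\|_\Lc\|e^{i(t-s)\psi}-1\|_\Lc\big]$, which gives the first two claims.

By \eqref{lip} and Lemma~\ref{L-contr},
\[
[P_t^nf]\le(2+|t|)\|f\|_\infty+C\theta^n[f],\qquad \|P_t^nf\|_\infty\le\|P^n|f|\,\|_\infty\le\nu(|f|)+C\theta^n[f].
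\]
Applying the first inequality to $P_t^nf$ and then using both gives \eqref{DF}.
\end{proof}

We recall a standard fact of perturbation theory (see \cite[Theorem III.3]{HH} and \cite[Proposition 2.1]{ML}). Suppose that $P_{t_0}$ has a simple eigenvalue of modulus one and that the rest of its spectrum lies in a smaller disc. Then there is $\kappa<1$ such that, for $t$ near $t_0$ and $n\ge1$,
\begin{equation}\label{pert}
P_t^n=\lambda(t)^n\Pi_t+R_t^n,\qquad\|R_t^n\|_\Lc\le C\kappa^n,\qquad\|R_t^n-R_{t_0}^n\|_\Lc\le C\kappa^n\|P_t-P_{t_0}\|_\Lc ,
\end{equation}
where the eigenvalue $\lambda(t)$ and the rank-one eigenprojection $\Pi_t$ are continuous in $t$. By Lemma~\ref{L-contr} this applies at $t_0=0$, with $\lambda(0)=1$ and $\Pi_0f=\nu(f)\one$. Unless otherwise stated, $\lambda$, $\Pi_t$ and $R_t$ refer to this case.

The next lemma obtains the decay of $\lambda$ from weak convergence alone. We use that $(a_n)$ is regularly varying of index $1/\alpha$; for this fact and for Potter's bounds, see \cite{BGT}.

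\begin{lemma}\label{L-env}
Let $(a_n,b_n,H)$ be a norming. Then $e^{-itb_n/a_n}\lambda(t/a_n)^n\to\widehat H(t)$ locally uniformly. There is $\tau>0$ such that, for large $n$,
\[
|\lambda(t/a_n)|^n\le K(t):=C\exp(-c|t|^{\alpha/2}),\qquad|t|\le\tau a_n .
\]
In case (a), the same holds with $\phi$ in place of $\lambda$.
\end{lemma}

\begin{proof}
The first claim follows from $\E e^{iuS_n}=\lambda(u)^n\nu(\Pi_u\one)+O(\kappa^n)$. Since $|\widehat H(t)|=e^{-c|t|^\alpha}$, there are $c_0>0$ and $m_0$ such that $|\lambda(s/a_m)|^m\le e^{-c_0}$ whenever $m\ge m_0$ and $1\le|s|\le2$.

Let $1\le|t|\le\tau a_n$, and let $m\le n$ be the least integer with $a_m\ge a_n/|t|$. If $\tau$ is small, then $m$ is large, and $1\le|t|a_m/a_n\le2$ because $a_m/a_{m-1}\to1$. Hence $|\lambda(t/a_n)|^n\le e^{-c_0n/m}$. Potter's bound gives $|t|/2\le a_n/a_m\le2(n/m)^{2/\alpha}$, so $n/m\ge(|t|/4)^{\alpha/2}$. For $|t|\le1$ we use $|\lambda|\le1$. The proof for $\phi$ is identical.
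\end{proof}

Let $\mathcal T$ be the set of $t$ for which $P_t$ has spectral radius one. The unit ball of $\Lc$ is not relatively compact for the uniform norm, so we describe $\mathcal T$ by a direct argument.

\begin{lemma}\label{L-per}
We have $t\in\mathcal T$ if and only if there are a measurable function $v$ with $|v|=1$ $\nu$-a.e.\ and a number $\xi$ with $|\xi|=1$ such that
\begin{equation}\label{cob}
e^{itZ}v(X_1)=\xi\,v(X_0)\quad\text{a.s.}
\end{equation}
In that case one can choose $v\in\Lc$ with $|v|\le1$ and $P_tv=\xi v$. For this choice, $P_t^nf-\xi^n\nu(f\bar v)v$ tends to $0$ in $\Lc$ at an exponential rate, uniformly for $\|f\|_\Lc\le1$.
\end{lemma}

\begin{proof}
Relation \eqref{cob} gives
\begin{equation}\label{conj}
P_t^nf=\xi^nv\,P^n(\bar vf)\qquad\nu\text{-a.e.}
\end{equation}
So $|\nu(\bar vP_t^nf)|=|\nu(\bar vf)|$. This is nonzero for some $f\in\Lc$, and hence $t\in\mathcal T$.

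Conversely, let $t\in\mathcal T$. A spectral value $\xi$ of modulus one lies on the boundary of the spectrum. So there are $f_j$ with $\|f_j\|_\Lc=1$ and $\|P_tf_j-\xi f_j\|_\Lc\to0$. By \eqref{DF} with $n$ large, $\liminf_j\nu(|f_j|)>0$. By separability, a subsequence of $(f_j)$ converges pointwise to some $v\in\Lc$. By dominated convergence, $P_tv=\xi v$ and $\nu(|v|)>0$; normalize $v$ so that $\nu(|v|)=1$.

From $|v|\le P^n|v|\to1$ we get $|v|\le1$ everywhere, and so $|v|=1$ $\nu$-a.e. For $\nu$-a.e.\ $x$, the number $\xi v(x)$ has modulus one and is the mean of the variable $e^{it\sigma(A_1,x)}v(A_1\cdot x)$, which has modulus at most one. This forces \eqref{cob}.

Finally, let $f_0=f-\nu(f\bar v)v$, so that $\nu(\bar vf_0)=0$. By \eqref{conj} and Lemma~\ref{L-contr}, $\nu(|P_t^nf_0|)\le C\theta^n\|f\|_\Lc$. Applying \eqref{DF} to $P_t^nf_0$ gives $\|P_t^{3n}f_0\|_\Lc\le C\theta^n\|f\|_\Lc$.
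\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-llt}]
(1) We first describe the spectrum. By \eqref{cob}, $\mathcal T$ is a group. It is discrete, since $|\lambda(u)|<1$ for small $u\ne0$ by Lemma~\ref{L-env}. Thus $\mathcal T=\{0\}$ if $\mu$ is not arithmetic. Otherwise $\mathcal T=\{t_j=2\pi j/h:j\in\Zb\}$, where $h$ is the largest number allowed in \eqref{arith}. Let $(v_j,\xi_j)$ be given by Lemma~\ref{L-per} at $t_j$, with $t_0=0$, $v_0=\one$, $\xi_0=1$.

By Lemma~\ref{L-per}, \eqref{pert} holds near each $t_j$. Moreover, \eqref{cob} gives
\[
\nu(\bar v_jP_{t_j+u}^nv_j)=\xi_j^n\,\E e^{iuS_n}.
\]
Comparing the two sides as $n\to\infty$, we see that the leading eigenvalue of $P_{t_j+u}$ is $\xi_j\lambda(u)$ for small $u$.

(2) Let $f\in\Lc$, and let $k$ be a Schwartz function whose Fourier transform $\hat k(t)=\int e^{-itz}k(z)\,dz$ has compact support. Then
\[
a_n\E[f(X_n^x)k(S_n^x-y)]=\frac{a_n}{2\pi}\int\hat k(t)e^{-ity}P_t^nf(x)\,dt .
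\]
On compact sets disjoint from $\mathcal T$, $\|P_t^n\|_\Lc$ decays exponentially and uniformly, by continuity of $t\mapsto P_t$. Near $t_j$, substitute $t=t_j+s/a_n$ and use Step (1), Lemma~\ref{L-env} and dominated convergence. Uniformly in $x$ and $y$, we obtain
\begin{equation}\label{four}
a_n\E[f(X_n^x)k(S_n^x-y)]=p\Big(\frac{y-b_n}{a_n}\Big)\sum_{t_j\in\mathcal T}\hat k(t_j)e^{-it_jy}\,\xi_j^n\,v_j(x)\,\nu(f\bar v_j)+o(1).
\end{equation}
If $\mathcal T=\{0\}$, this is \eqref{llt}.

(3) In the arithmetic case, write $v_1=|v_1|e^{it_1\vartheta}$ and $\xi_1=e^{it_1a}$. Then \eqref{arith} holds. Let $v^{(j)}\in\Lc$ be $v_1^j$ for $j\ge0$ and $\bar v_1^{\,|j|}$ for $j<0$. By \eqref{cob}, the function $g=v_j\overline{v^{(j)}}$ satisfies $P^ng=(\xi_j\xi_1^{-j})^ng$ $\nu$-a.e. Since $P^ng\to\nu(g)$ and $|g|=1$ a.e., we get $\xi_j=\xi_1^j$, and $g$ is a.e.\ constant. So we may normalize $v_j=e^{it_j\vartheta}$ $\nu$-a.e.

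For every $x$, Lemma~\ref{L-per} and the convergence $\E|v_1(X_n^x)|\to1$ now give
\[
v_j(x)=\lim_n\xi_j^{-n}P_{t_j}^nv^{(j)}(x)=\lim_n\E\exp\big(it_j(S_n^x-na+\vartheta(X_n^x))\big).
\]
Hence the numbers $v_j(x)$ are the Fourier coefficients of a probability measure $\pi_x$ on $\R/h\Zb$, and $\pi_x=\delta_{\vartheta(x)}$ for $\nu$-a.e.\ $x$. Poisson's formula $\sum_j\hat k(t_j)e^{it_jz}=h\sum_jk(z+jh)$ turns the sum in \eqref{four} into \eqref{latt}.

(4) It remains to enlarge the class of test functions. Applying \eqref{four} with $f=\one$ and $k\ge\one_{[0,1]}$ gives $\sup_xQ(S_n^x;1)\le C/a_n$. So in both cases the two terms being compared are bounded by $C\|f\|_\infty\|k\|_*$, where $\|k\|_*=\sum_{m\in\Zb}\sup_{[m,m+1]}|k|$. The functions $k$ of Step (2) are $\|\cdot\|_*$-dense among the continuous functions with $\|k\|_*<\infty$, and Lipschitz functions are dense in $C(\Sb)$. This proves the theorem for continuous $k$. For Part~1, take $f\ge0$ and place a directly Riemann integrable $k$ between two such continuous functions with arbitrarily close integrals.
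\end{proof}

\section{The proof of Theorem~\ref{T-rate}}

We work in case (a), and write $\bar F(t)=\Pb[|Z|>t]$.

\subsection{Auxiliary results}

The function $\zeta(t)=|t|\int_0^{1/|t|}\bar F(z)\,dz$ is regularly varying at $0$ with index $\min(\alpha,1)$. By concavity and Potter's bound, with $\gamma=\min(\alpha,1)/2$ and $n$ large,
\begin{equation}\label{potter}
\zeta(t/a_n)\le C\zeta_n(|t|^\gamma+|t|),\qquad t\in\R .
\end{equation}
If $\alpha<1$, Karamata's theorem gives $\zeta_n\asymp\bar F(a_n)\asymp1/n$, and Condition~\ref{C2} gives $\eta(t)=o(\zeta(t))$. For all $\alpha$ we have
\begin{equation}\label{eps}
\varepsilon_n\to0,\qquad n\zeta_n\ge c,\qquad 1/a_n=o(\varepsilon_n).
\end{equation}
The first relation follows from regular variation, and from $a_n^2/n\to\infty$ when $\alpha=2$. The second follows from $2\zeta\ge1-|\phi|$. For the third, note that $a_n\zeta_n\to\E|Z|\in(0,\infty]$, and that $a_n=o(n)$ if $\E|Z|<\infty$.

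We use two inequalities of Esseen \cite[Chapters III and V]{Pet}. The first is $Q(T_n;1/\tau)\le C\tau^{-1}\int_{-\tau}^\tau|\phi(u)|^n\,du$. With Lemma~\ref{L-env}, it gives
\begin{equation}\label{conc}
Q(T_n;r)=O(1/a_n)\quad\text{for fixed }r .
\end{equation}
The second concerns a bounded nondecreasing function $F$ and a function $G$ of bounded variation, with $F(-\infty)=G(-\infty)$ and Fourier--Stieltjes transforms $\widehat F,\widehat G$. For all $T>0$, with an absolute constant $C$,
\begin{equation}\label{ess}
\|F-G\|_\infty\le C\int_{-T}^T\frac{|\widehat F(t)-\widehat G(t)|}{|t|}\,dt+C\sup_{|s-s'|\le C/T}|G(s)-G(s')| .
\end{equation}

For small $t$, put $v_t=\Pi_t\one/\nu(\Pi_t\one)$ and $\nu_t(f)=\nu(\Pi_tf)$, so that $\Pi_tf=\nu_t(f)v_t$. The following lemma shows that $v_t-\one$ is controlled by $\Delta(A_1)$, whatever the size of $\|A_1\|$. The identity in its Part~2 is from \cite{HH}.

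\begin{lemma}\label{L-exp}
As $t\to0$, the following hold.
\begin{enumerate}
\item $\|v_t-\one\|_\Lc\le C\eta(t)$. If $\E\Delta(A_1)<\infty$, then $v_t=\one+itV\bar\sigma+o(t)$ in $\Lc$.
\item $\lambda(t)-\phi(t)=\E\big[(e^{itZ}-1)(v_t(X_1)-1)\big]$.
\item For $f\in\Lc$, $\nu_t(f)=\nu(f)+\E\big[(e^{itZ}-1)Vf(X_1)\big]+o(\zeta(t))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Applying $I-\Pi_0$ to $P_tv_t=\lambda(t)v_t$ gives
\[
\big(\lambda(t)-(I-\Pi_0)P_t\big)(v_t-\one)=(I-\Pi_0)P_t\one .
\]
On $\ker\nu\subset\Lc$, the operator on the left converges in norm to $I-P$, whose inverse there is $V$. So it suffices to expand $P_t\one$ modulo constants. With $\psi=\sigma(A_1,\cdot)-Y$ we have $\|\psi\|_\infty=\Delta(A_1)$ and
\[
P_t\one-\E e^{itY}=\E\big[e^{itY}(e^{it\psi}-1)\big].
\]
By \eqref{mult}, this has norm at most $C\eta(t)$. Moreover, $t^{-1}e^{itY}(e^{it\psi}-1)\to i\psi$ in $\Lc$ a.s., with norm at most $1+3\Delta(A_1)$. If $\E\Delta(A_1)<\infty$, dominated convergence gives $P_t\one-\E e^{itY}=it\bar\sigma+o(t)$ in $\Lc$.

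(2) This follows from $\lambda(t)=\nu(P_tv_t)=\E[e^{itZ}v_t(X_1)]$ and $\nu(v_t)=1$.

(3) Let $f_t=\sum_{k\ge0}(P_t^kf-\lambda(t)^k\Pi_tf)$. By \eqref{pert}, $f_t\to Vf$ in $\Lc$, and $(I-P_t)f_t=f-\Pi_tf$. Applying $\nu$ gives $\nu_t(f)-\nu(f)=\E[(e^{itZ}-1)f_t(X_1)]$. Finally, $\E|e^{itZ}-1|\le2\zeta(t)$.
\end{proof}

\subsection{Proof of Parts 1 and 3}

By linearity we may assume $f\ge0$. For Part~1, apply \eqref{ess} with $T=\tau a_n$ and
\[
F(s)=\E\big[f(X_n^x)\one_{\{S_n^x\le b_n+a_ns\}}\big],\qquad G(s)=P^nf(x)\,\Pb[T_n\le b_n+a_ns]+\Gamma_n(f,s).
\]
Since $P^nf(x)=\nu(f)+O(\theta^n)$, it is enough to show that $\|F-G\|_\infty=o(\varepsilon_n)$ uniformly in $x$. The derivative of $\Gamma_n(f,\cdot)$ is bounded. So by \eqref{conc} and \eqref{eps}, the last term of \eqref{ess} is $O(1/a_n)=o(\varepsilon_n)$.

Write $u=t/a_n$ and $e_n=e^{-itb_n/a_n}$. By \eqref{pert}, $\widehat F-\widehat G=I_1+I_2+I_3-\widehat\Gamma_n$, where
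\begin{align*}
I_1&=e_n\lambda(u)^n\big(\nu_u(f)v_u(x)-\nu(f)\big),\\
I_2&=\nu(f)\,e_n\big(\lambda(u)^n-\phi(u)^n\big),\\
I_3&=e_n\big(R_u^nf(x)-\phi(u)^nR_0^nf(x)\big),\\
\widehat\Gamma_n&=\widehat H(t)\,\E\Big[(e^{iuZ}-1)\Big(Vf(X_1)+\nu(f)\frac n{a_n}\,it\,w(X_1)\Big)\Big].
\end{align*}
In the last line we used $\nu(Vf)=\nu(w)=0$.

By \eqref{pert} and Lemma~\ref{L-DF}, $|I_3|\le Cn\kappa^n(\zeta(u)+\eta(u))$. Both $\zeta(u)$ and $\eta(u)$ are bounded by a constant times a positive power of $|u|$. So the contribution of $I_3$ to \eqref{ess} is exponentially small.

Lemmas~\ref{L-env} and \ref{L-exp}, with the inequality $|a^n-b^n|\le n|a-b|\max(|a|,|b|)^{n-1}$, give for $|t|\le T$
\begin{equation}\label{dom}
|I_1|+|I_2|\le CK(t)\big(\zeta(u)+\eta(u)+n\zeta(u)\eta(u)\big).
\end{equation}
Under Condition~\ref{C2}, $\eta(u)\le C\zeta(u)$ if $\alpha<1$, and $\eta(u)\le C|u|$ if $\alpha\ge1$. By \eqref{potter} and \eqref{eps}, the quantity $|I_1|+|I_2|+|\widehat\Gamma_n|$ is therefore at most $C\varepsilon_nK(t)(|t|^\gamma+t^2)$.

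Now fix $t$. We have $\|v_u-\one\|_\infty=o(\varepsilon_n)$ and $e_n\lambda(u)^n\to\widehat H(t)$. By Part~3 of Lemma~\ref{L-exp}, uniformly in $x$,
\[
I_1=\widehat H(t)\,\E\big[(e^{iuZ}-1)Vf(X_1)\big]+o(\varepsilon_n).
\]
By Parts 1 and 2 of the same lemma,
\[
n\big(\lambda(u)-\phi(u)\big)=\frac n{a_n}\,it\,\E\big[(e^{iuZ}-1)w(X_1)\big]+o(\varepsilon_n).
\]
(For $\alpha<1$, the left side is $o(n\zeta_n^2)=o(1/n)$, and $w=0$.) This expression is $O(\varepsilon_n)$, so it tends to $0$. Consequently $I_2=\nu(f)\widehat H(t)\,n(\lambda(u)-\phi(u))+o(\varepsilon_n)$.

Hence $\sup_x|I_1+I_2-\widehat\Gamma_n|=o(\varepsilon_n)$ for each $t$. By dominated convergence, the integral in \eqref{ess} is $o(\varepsilon_n)$, uniformly in $x$. This proves Part~1.

For Part~3, omit $\Gamma_n$ from $G$ and use $\eta(u)\le C|u|^\beta$ in \eqref{dom}. Then \eqref{ess} gives the bound $C(a_n^{-1}+\zeta_n+a_n^{-\beta}+n\zeta_na_n^{-\beta})$. This is $O(\zeta_n(1+na_n^{-\beta}))$, since $n\zeta_n\ge c$. \qed

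\subsection{Proof of Part 2}

Let $\alpha<1$. Since $V\one=0$, the assumption reads $\sup_{x,s}|\Pb[S_n^x\le s]-\Pb[T_n\le s]|=o(1/n)$. With \eqref{conc}, it gives
\begin{equation}\label{contra}
\sup_{x,y,s}\big|\Pb[S_n^x\le s+\log d]-\Pb[S_n^y\le s]\big|=o(1/n).
\end{equation}

Suppose that Condition~\ref{C2} fails. Since $a_{n+1}\sim a_n$ and $\bar F(a_n)\asymp1/n$, we have $\Pb[\Delta(A_1)>a_n]\ge c/n$ for infinitely many $n$. The measure $\nu$ charges the interior of $\Sb$, and \eqref{YZ} does not require allowability. By independence, it follows that $\Pb[|Y|>t]\le C\bar F(t-C)$. So there are a vertex $x$ of $\Sb$ and a constant $L$ such that, for infinitely many $n$, the event
\[
E_n=\{Y-\sigma(A_1,x)>a_n,\ |Y|\le La_n\}
\]
has probability at least $c/n$.

Let $y=(1/d,\dots,1/d)^T$, so that $Y-\log d\le\sigma(A_1,y)\le Y$. Let $B$ be the event that the block $A_2,\dots,A_{N+1}$ is good, and put $S'=\log|A_n\cdots A_{N+2}(1,\dots,1)^T|$. Then $A_1$, $B$ and $S'$ are independent. On $B$,
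\[
|S_n^z-\sigma(A_1,z)-S'|\le R\qquad\text{for all }z\in\Sb .
\]
Also $(S'-b_n)/a_n\to H$ in law, because $S_n^y-S_{n-N-1}^y$ is tight.

The density $p$ is positive on a half-line. Choose $s_0$ so that $p>0$ on $[s_0-L,s_0+L+1]$, and let $s=b_n+a_ns_0$. For large $n$, the event
\[
E_n'=\{a_n/3<Y+S'-s<2a_n/3\}
\]
has conditional probability at least $c$ given $A_1$, on $E_n$. On $E_n\cap B\cap E_n'$ we have $S_n^x\le s<S_n^y$ for large $n$. On the other hand, $S_n^x\le S_n^y+\log d$ always, because $x\le dy$. Therefore, for infinitely many $n$,
\[
\Pb[S_n^x\le s+\log d]-\Pb[S_n^y\le s]=\Pb[S_n^x\le s+\log d,\ S_n^y>s]\ge c/n .
\]
This contradicts \eqref{contra}. \qed

\subsection{Proof of Corollary~\ref{Cor}}

(1) For $\alpha>1$ we have $\E|Z|<\infty$ and $\varepsilon_n\asymp n/a_n^2$. The first term of $\Gamma_n$ is $O(1/a_n)=o(\varepsilon_n)$. In the second, we may subtract $H'(s)$ because $\nu(w)=0$. Now $a_n(H'(s-Z/a_n)-H'(s))\to-ZH''(s)$ uniformly in $s$, and this quantity is dominated by $|Z|\,\|H''\|_\infty$. The claim follows.

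(2) We have
\[
n\Gamma_n(f,s)=n\,\E\big[Vf(X_1)\big(H(s-Z/a_n)-H(s)\big)\big].
\]
The function $Vf$ is continuous for the Euclidean topology, as a uniform limit of continuous functions. So for $z>0$,
\[
n\,\E[Vf(X_1);\ \pm Z>a_nz]\to\nu_\pm(Vf)\,\Lambda\{z':\pm z'>z\}.
\]
The functions $z\mapsto H(s-z)-H(s)$ are bounded and Lipschitz, uniformly in $s$. Hence, for each $\delta>0$, the contribution of $\{|Z|>\delta a_n\}$ converges uniformly in $s$ to the corresponding part of the stated limit. By Karamata's theorem, the contribution of $\{|Z|\le\delta a_n\}$ has upper limit $O(\delta^{1-\alpha})$. Let $\delta\to0$.

(3) By Theorem~\ref{T-rate}, it suffices to expand the distribution function of $T_n$. The functions $r_\pm$ are integrable, since $\rho-\alpha<-1$. Put $b=b_n/n$. Integration by parts gives
\begin{gather*}
\phi(u)=1+\log\widehat H(u)+ibu+\varrho(u),\\
\varrho(u)=iu\int_0^\infty\big[(e^{iuz}-1)r_+(z)-(e^{-iuz}-1)r_-(z)\big]dz ,
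\end{gather*}
where $\log\widehat H(u)=iu\int_0^\infty(c_+e^{iuz}-c_-e^{-iuz})z^{-\alpha}dz$ is homogeneous of degree $\alpha$. As $1<\alpha-\rho<2$, Potter's bounds and dominated convergence give
\[
\varrho(u)=|u|^\alpha A(1/|u|)\big(J(\operatorname{sgn}u)+o(1)\big),\qquad u\to0 .
\]
Also $\log\phi(u)=\phi(u)-1-\frac12(\log\widehat H(u))^2+o(|u|^{2\alpha})$. Put $l_n=|A(a_n)|+1/n$. For fixed $t$, we obtain
\[
n\log\phi(t/a_n)-\frac{itb_n}{a_n}-\log\widehat H(t)=A(a_n)J(t)-\frac{(\log\widehat H(t))^2}{2n}+o(l_n).
\]
By Potter's bounds, the left side is at most $Cl_n(|t|^\alpha+t^2)$ in modulus for $|t|\le\tau a_n$. We also have $|e^z-e^{z'}|\le|z-z'|\max(|e^z|,|e^{z'}|)$. With Lemma~\ref{L-env}, this shows that the function
\[
\frac1{l_n|t|}\Big|e^{-itb_n/a_n}\phi(t/a_n)^n-\widehat H(t)\Big(1+A(a_n)J(t)-\frac{(\log\widehat H(t))^2}{2n}\Big)\Big|
\]
tends to $0$ pointwise and has a fixed integrable majorant on $|t|\le\tau a_n$. Since $1/a_n=o(l_n)$, inequality \eqref{ess} gives
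\[
\Pb[T_n\le b_n+a_ns]=H(s)+A(a_n)M_1(s)+n^{-1}M_2(s)+o(l_n)
\]
uniformly in $s$. \qed

\end{document}
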